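\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\reg}{\mathrm{reg}}

\title{Global Forms of Generalised-Edged Quivers\\ and the Topology of Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unitary quivers with $(p,q)$-edges extend the class of non-simply laced quivers, and come in many global forms related by discrete gauging. We compute the fundamental group of the smooth locus of the Coulomb branch for every such quiver in every global form, and for every 3d $\mathcal N=4$ theory with a connected gauge group and full hypermultiplets. For a quiver without adjoint loops, the group is finite Abelian and is determined by the adjacency matrix and the magnetic lattice. Such a quiver has a unique maximal global form, whose Coulomb branch is the universal cover of all the others. Adjoint loops extend the group by a product of symmetric groups. We then study the parity of the second Chern class on four-spheres. It shows that, for $n\geq4$, the moduli space of $\mathfrak{so}(2n+1)$ instantons of any charge is neither the Coulomb branch of a gauge theory with full hypermultiplets nor the Higgs branch of a gauge theory free of the parity anomaly.
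\end{abstract}

\section{Introduction and Summary}

Many moduli spaces of theories with eight supercharges are best described as Coulomb branches of 3d $\mathcal N=4$ quivers. Their Hilbert series follow from the monopole formula \cite{CHZ}, which was extended to non-simply laced edges in \cite{CFHM} in order to describe instantons of types $B$, $C$, $F$ and $G$. The corresponding varieties were constructed in \cite{NW}, following the definition of Braverman, Finkelberg and Nakajima (BFN) \cite{BFN}. The field-theoretic meaning of these edges remains unclear; see \cite{HL,BHK} for recent discussions.

Grimminger, Harding and Mekareeya \cite{GHM} studied edges with two labels $(p,q)$. They explained how to ungauge the overall $\U(1)$ and how to obtain $\Z_k$ quotients of the Coulomb branch from sublattices of the magnetic lattice, and they found the one-form symmetries and mixed anomalies in examples. They also proposed to obtain $\mathfrak{so}(2n+1)$ instantons from Lagrangian theories, in a limit with infinitely many flavours. This leaves two questions. Does the choice of lattice account for every way in which a Coulomb branch is a discrete quotient of another space? Can these instantons be obtained from a Lagrangian with finitely many fields? We address both through the topology of the smooth locus $\cM^\reg$ of the moduli space.

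\paragraph{Global forms.} Consider a quiver without adjoint loops, with adjacency matrix $A$ and $f_i$ flavours at node $i$. For the standard magnetic lattice we prove that
\begin{equation}\label{main}
\pi_1(\cM^\reg)\;\cong\; L\big/\big\langle A_{ij}\epsilon_i-A_{ji}\epsilon_j,\ f_i\,\epsilon_i\big\rangle~.
\end{equation}
Here $L=\bigoplus_i\Z\epsilon_i$ for a framed quiver, and $L$ is the sublattice orthogonal to the shortness vector for an unframed one. The answer does not depend on the ranks. It is a special case of Theorem 1, which allows any magnetic lattice, adjoint loops, and any connected gauge group with full hypermultiplets. Theorem 2 then answers the first question. Without loops, every cover of the Coulomb branch is another global form of the quiver, once parallel edges have been merged. With loops there are further covers, and we identify the universal one.

\paragraph{Instantons.} Theorem 3 states that, for $n\geq4$, the moduli space of $k\geq 1$ $\mathfrak{so}(2n+1)$ instantons is not the Coulomb branch of any gauge theory with full hypermultiplets, whether good, ugly or bad. Nor is it the Higgs branch of any gauge theory free of the parity anomaly. Discrete gauge factors are allowed in both statements. Within these classes, neither the non-simply laced edge of \cite{CFHM} nor the limit of \cite{GHM} can be avoided. We do not settle $n=3$, and we do not treat Coulomb branches with half-hypermultiplets or Chern--Simons terms.

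\paragraph{Relation to earlier work.} For Abelian theories, the fundamental group was computed by Nagaoka \cite{Nag}, and for arbitrary integral charges in \cite{Ab}, where it is related to the one-form symmetry. Theorem 1 is the non-Abelian extension. We describe the chiral ring by conditions along root and weight hyperplanes. This approach goes back to \cite{BDG,BFN}, and was developed in \cite{Tel,BF,Web1,Kly}; in particular \cite{BF,Web1} go beyond ordinary representations. The invariant behind Theorem 3 is a three-dimensional analogue of anomaly matching on the Higgs branch \cite{STZ}. Most of the work lies in establishing it on the Coulomb branch.

\paragraph{Organisation of the paper.} Section \ref{sec:CB} describes the Coulomb branch for an arbitrary magnetic lattice. In Section \ref{sec:pi1} we compute its fundamental group, classify the global forms and work through examples. Section \ref{sec:Bn} concerns $\mathfrak{so}(2n+1)$ instantons. The algebraic properties of the chiral ring are proved in Appendix \ref{app}. Dimensions and codimensions of varieties are complex.

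\section{Coulomb Branches for Arbitrary Magnetic Lattices}\label{sec:CB}

\subsection{Roots, Weights and Fluxes}

The monopole formula depends on a \emph{datum} $\cD=(\Lambda,\Phi,\cH)$. Here $\Lambda$ is the magnetic lattice of a connected gauge group of rank $r$, with dual lattice $X$, roots $\Phi\subset X$ and Weyl group $W$. The \emph{weights} $\cH$ are a finite $W$-invariant multiset of non-zero elements of $X$. The conformal dimension is
\begin{equation}
2\Delta(m)=\sum_{\chi\in\cH}|\chi(m)|-\sum_{\alpha\in\Phi}|\alpha(m)|~,\qquad m\in\Lambda~.
\end{equation}
For a gauge theory with hypermultiplets in a representation $N$, the multiset $\cH$ consists of the non-zero weights of $N$.

\paragraph{Quivers.} Take a connected quiver with nodes $\U(v_i)$. A $(p,q)$-edge from $i$ to $j$ contributes the weights $p\,m_{i,a}-q\,m_{j,b}$, and a flavour with label $p$ contributes $p\,m_{i,a}$. As in \cite{GHM}, parallel edges have equal ratios $p/q$, and loops have $p=q$. For $i\neq j$, let $A_{ij}$ be the sum of the labels at $i$ of the edges joining $i$ and $j$. Let $A_{ii}=-2+2\sum p$, summed over the loops at $i$, and let $f_i$ be the sum of the labels of the flavours at $i$.

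An unframed quiver is assumed to have a primitive shortness vector $s$, with $A_{ij}s_i=A_{ji}s_j$. Its fluxes are taken modulo the shift $\delta_{i,a}=s_i$. In both the framed and unframed cases, the \emph{standard lattice} $\Lambda_0$ is the image of the integer fluxes.

\subsection{The Chiral Ring}\label{sec:ring}

Call $\cD$ \emph{reduced} if no weight is proportional to a root. Quivers without loops have reduced data. Let $\ft=\Lambda\otimes\C$, and let $T^\vee$ be the torus with characters $e^m$, $m\in\Lambda$. Define
\begin{equation}
E_m=\prod_{\chi\in\cH}\chi^{\max(0,-\chi(m))}~,\qquad
B_\alpha=\cO_\alpha[\Lambda][\xi]~,\qquad \xi=\frac{e^{\alpha^\vee}-1}{\alpha}~,
\end{equation}
where $\cO_\alpha$ is the ring of rational functions on $\ft$ with no pole along $\alpha=0$. For a reduced datum, the chiral ring $\cA(\cD)$ consists of the $W$-invariant finite sums $f=\sum f_me^m$, with $f_m\in\C(\ft)$, such that
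\begin{equation}\label{cond}
\begin{aligned}
&\text{each $f_m/E_m$ has poles only along root hyperplanes,}\\
&\text{and $f\in B_\alpha$ for every root $\alpha$.}
\end{aligned}
\end{equation}
Linear functions on $\ft$ have degree $2$, and $e^m$ has degree $\sum_\chi\chi(m)$.

\paragraph{Proposition 1.} \emph{The ring $\cA(\cD)$ is a finitely generated normal domain, free over $\C[\ft]^W$. Its Hilbert series is the monopole formula whenever the latter converges.}

\medskip
The proof is in Appendix \ref{app:basis}. Let $\cM=\operatorname{Spec}\cA(\cD)$. The Casimirs define a flat map $\varpi:\cM\to\ft/W\cong\C^r$, so no divisor of $\cM$ lies over a locus of codimension two. Localising \eqref{cond} gives the following picture.

\begin{itemize}
\item Let $\ft^\circ$ be the complement of all root and weight hyperplanes. Over $\ft^\circ/W$, the Coulomb branch is $\cM^\circ=(\ft^\circ\times T^\vee)/W$.
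\item Let $H=\{\chi_0=0\}$ be a weight hyperplane, with $\chi_0$ primitive. Suppose that the weights on the rays through $\chi_0$ and $-\chi_0$ add up to $a\chi_0$ and $-b\chi_0$. Pick $m_0$ with $\chi_0(m_0)=1$. Over a generic point of $H$, the space is locally a smooth factor times
\begin{equation}\label{weightmodel}
xy=\chi_0^{a+b}~,\qquad x=\chi_0^be^{m_0}~,\quad y=\chi_0^ae^{-m_0}~.
\end{equation}
We call $\chi_H=(a+b)\chi_0$ the \emph{merged weight} of $H$.
\item Over a generic point of a root hyperplane, the space is locally the quotient of the smooth space $e^{\alpha^\vee}-1=\alpha\xi$ by $s_\alpha$. This reflection fixes the divisor $\alpha=0$ pointwise, because $s_\alpha e^m=e^m(1+\alpha\xi)^{-\alpha(m)}$ and $s_\alpha\xi=\xi(1+\alpha\xi)^{-1}$.
\end{itemize}

\paragraph{Merging edges.} Replacing the weights on a ray by their sum does not change \eqref{cond}. Reversing the sign of a Weyl orbit $O$ of weights amounts to the substitution $e^m\mapsto e^m\prod_{\chi\in O}\chi^{\chi(m)}$. This preserves each $B_\alpha$, since $\prod_{\chi\in O}\chi^{\chi(\alpha^\vee)}=1$ on $\alpha=0$. Hence the edges between $i$ and $j$ can be merged into one $(A_{ij},A_{ji})$-edge, and the flavours at $i$ into one of label $f_i$, without changing $\cM$.

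\subsection{Adjoint Loops and General Matter}\label{sec:loops}

For a general datum, let $n_\alpha=\sum\chi(\alpha^\vee)$, summed over the weights that are positive multiples of $\alpha$. We define a reduced datum $\cD^\flat$, with the same $\Lambda$ and $\Delta$, as follows.
\begin{itemize}
\item If $n_\alpha=0$, keep the root $\alpha$.
\item If $n_\alpha=1$, remove the weight $\alpha/2$ and replace the root $\alpha$ by $\alpha/2$, with coroot $2\alpha^\vee$.
\item If $n_\alpha\geq2$, remove the root $\alpha$ and replace the weights on its ray by $(n_\alpha/2-1)\alpha$, omitting this weight if it vanishes.
\end{itemize}
The Weyl group $W^\flat$ of $\cD^\flat$ is normal in $W$, and we set
\begin{equation}\label{flat}
\cM(\cD)=\cM(\cD^\flat)\big/(W/W^\flat)~.
\end{equation}

\paragraph{Proposition 2.} \emph{The space \eqref{flat} reproduces the monopole formula of $\cD$. For a gauge theory with full hypermultiplets, it is the BFN Coulomb branch.}

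\medskip
The proof is in Appendix \ref{app:BFN}. For a quiver $\Q$, the roots of node $i$ have $n_\alpha=A_{ii}+2$. Thus $\cD^\flat$ describes a quiver $\Q^\flat$ without loops. Each node $\U(v_i)$ with loops becomes $v_i$ nodes $\U(1)$, which inherit its other edges and are joined pairwise by $(A_{ii},A_{ii})$-edges. In this case \eqref{flat} is the $S_{v_i}$ gauging of \cite{HZ}; see also the appendix of \cite{Tel}.

\section{Global Forms and the Fundamental Group}\label{sec:pi1}

\subsection{The General Formula}

For a reduced datum, define
\begin{equation}
\Pi(\cD)=X\Big/\Big(\Z\Phi+\sum_H\Z\chi_H\Big)~,
\end{equation}
where $H$ runs over the weight hyperplanes.

\paragraph{Theorem 1.} \emph{If $\cD$ is reduced, then $\pi_1(\cM^\reg)\cong\Pi(\cD)$. For any datum there is an exact sequence}
\begin{equation}\label{seq}
1\longrightarrow\Pi(\cD^\flat)\longrightarrow\pi_1(\cM^\reg)\longrightarrow W/W^\flat\longrightarrow1~.
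\end{equation}

\paragraph{Proof.} Suppose first that $\cD$ is reduced. The space $\cM^\circ$ is a $T^\vee$-bundle over $\ft^\circ/W$, with a section given by the unit of $T^\vee$. Since $\pi_1(T^\vee)=X$,
\begin{equation}
\pi_1(\cM^\circ)=X\rtimes\pi_1(\ft^\circ/W)~,
\end{equation}
where the second factor acts through $W$. The group $\pi_1(\cM^\reg)$ is obtained from this by killing the meridians of the divisors in $\cM^\reg\setminus\cM^\circ$. By flatness, each such divisor lies over the generic point of a hyperplane. Let $\gamma_H$ and $\sigma_\alpha$ be the meridians of the weight and root hyperplanes in $\ft/W$, lifted along the unit section.

The model \eqref{weightmodel} has two divisors over $H$, on which $x\neq0$ and $y\neq0$ respectively. If $\chi_0$ winds once at fixed $x$, then $e^{m_0}$ winds $-b$ times. At fixed $y$ it winds $a$ times. In both cases the $e^m$ with $\chi_0(m)=0$ are held fixed. The two meridians therefore impose
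\begin{equation}\label{rel1}
\gamma_H=[b\chi_0]~,\qquad \gamma_H=[-a\chi_0]~,
\end{equation}
where brackets denote loops in the fibre.

The divisors over a root hyperplane come from the components of $\{e^{\alpha^\vee}=1\}\subset T^\vee$. Each component contains a point $u=\exp(2\pi i\eta)$, with $\eta\in X\otimes\R$ and $\eta(\alpha^\vee)\in\Z$. For any such point, a half-turn of $\alpha$ at fixed $u$ is a meridian. Joining $u$ to the unit along $\exp(2\pi i\tau\eta)$, we see that this meridian differs from $\sigma_\alpha$ by the loop $\pm(\eta-s_\alpha\eta)=\pm\eta(\alpha^\vee)\alpha$. Both $\eta=0$ and $\eta=\alpha/2$ are allowed, so the relations are exactly
\begin{equation}\label{rel2}
\sigma_\alpha=1~,\qquad[\alpha]=1~.
\end{equation}

As $\ft/W$ is simply connected, the $\gamma_H$ and $\sigma_\alpha$ normally generate $\pi_1(\ft^\circ/W)$. Thus \eqref{rel1} and \eqref{rel2} give a surjection $\Pi(\cD)\to\pi_1(\cM^\reg)$.

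To invert it, note that $H_1(\ft^\circ/W)$ is freely generated by one meridian for each Weyl orbit of hyperplanes, and that $W$ acts trivially on $\Pi(\cD)$. We may therefore extend the projection $X\to\Pi(\cD)$ to a homomorphism on $\pi_1(\cM^\circ)$ by $\sigma_\alpha\mapsto0$ and $\gamma_H\mapsto b\chi_0$. This does not depend on the sign of $\chi_0$, because $b\chi_0=-a\chi_0$ in $\Pi(\cD)$. It respects \eqref{rel1} and \eqref{rel2}, and so provides the inverse.

For a general datum, we check that $W/W^\flat$ acts on $\cM(\cD^\flat)$ freely in codimension one. A non-trivial element that fixes a divisor pointwise must be represented by some $s_\alpha$ with $n_\alpha\geq2$, and the divisor must lie over $\alpha=0$. If $n_\alpha=2$, the fibre there is $T^\vee$, on which $s_\alpha$ acts non-trivially. If $n_\alpha>2$, then $s_\alpha$ exchanges the two divisors of \eqref{weightmodel}. So no divisor is fixed. By purity of the branch locus, the preimage of $\cM^\reg$ is an unramified Galois cover with group $W/W^\flat$. It differs from $\cM(\cD^\flat)^\reg$ in codimension at least two, and \eqref{seq} follows. \hfill$\square$

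\subsection{Classification of Global Forms}

By a \emph{cover} of $\cM$ we mean a finite surjection from an irreducible normal variety that is unramified in codimension one. Any presentation $\cM=\cM'/\Gamma$, with $\Gamma$ a finite group of symplectic automorphisms, is a cover. By purity and the Riemann existence theorem, covers correspond to conjugacy classes of finite-index subgroups of $\pi_1(\cM^\reg)$.

Let $\Q$ be a quiver without loops, with its parallel edges and flavours merged. Its roots and weights span $\ft^*$, so that
\begin{equation}
\Lambda_{\max}=\{m\in\Lambda_0\otimes\R~:~\alpha(m)\in\Z,\ \chi_H(m)\in\Z\ \text{ for all }\alpha,H\}
\end{equation}
is a lattice. A \emph{global form} is a finite-index sublattice $\Lambda\subset\Lambda_{\max}$ that contains the coroot lattice $\Z\Phi^\vee$. We denote its Coulomb branch by $\cM_\Lambda$.

\paragraph{Theorem 2.} \emph{Let $\Q$ be a $(p,q)$-edged quiver without loops.}
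\begin{enumerate}
\item \emph{The global forms correspond to the finite subgroups $\Gamma$ of the topological symmetry $\operatorname{Hom}(\Lambda_{\max}/\Z\Phi^\vee,\U(1))$, through $\Gamma=\operatorname{Hom}(\Lambda_{\max}/\Lambda,\U(1))$.}
\item \emph{We have $\cM_\Lambda=\cM_{\Lambda_{\max}}/\Gamma$ and $\pi_1(\cM_\Lambda^\reg)\cong\Gamma$. For $\Lambda=\Lambda_0$, this group is \eqref{main}.}
\item \emph{The covers of $\cM_\Lambda$ are exactly the $\cM_{\Lambda'}$ with $\Lambda\subset\Lambda'\subset\Lambda_{\max}$.}
\end{enumerate}
\emph{If $\Q$ has loops, then $W/W^\flat$ in \eqref{seq} is $\prod S_{v_i}$, taken over the nodes with loops. Whenever $\pi_1(\cM^\reg)$ is finite, the universal cover is the Coulomb branch of the maximal form of $\Q^\flat$.}

\paragraph{Proof.} The first statement is Pontryagin duality. The conditions \eqref{cond} are homogeneous for the grading by $\Lambda_{\max}/\Z\Phi^\vee$, so keeping the fluxes in $\Lambda$ means taking $\Gamma$-invariants. The group $\Gamma$ acts by translations of the dual torus. It is therefore free on $\cM^\circ$ and at the generic points of the divisors listed in Section \ref{sec:ring}. Moreover $\Pi(\cD)=\Lambda^*/\Lambda_{\max}^*\cong\Gamma$. By Theorem 1, $\cM_{\Lambda_{\max}}$ is the universal cover, and the remaining covers are its quotients by subgroups of $\Gamma$.

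For the standard lattice, dividing by the roots identifies all the $m_{i,a}$ at node $i$ with one class $\epsilon_i$. Then $X/\Z\Phi=L$, and the merged weights become the relations in \eqref{main}. The statement about loops follows from Section \ref{sec:loops} and Theorem 1. \hfill$\square$

\medskip
In particular, a space whose smooth locus has a non-Abelian fundamental group cannot come from a quiver without loops, whatever the labels and the global form. This applies to the normalised closures of the nilpotent orbits $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$, whose groups are $S_3$, $S_4$ and $S_5$.

\paragraph{Mixed 't Hooft anomalies.} The one-form symmetry of the merged quiver is $\Lambda_{\max}/\Lambda$, which Theorem 2 identifies with the dual of $\pi_1(\cM_\Lambda^\reg)$. Its mixed anomaly is read off from fractional topological charges, as in \cite{BBFS,GHM}. Let $\ft_{ss}$ be the real span of the coroots, and let a bar denote projection along it. The continuous topological symmetry is the torus with character lattice $\bar\Lambda$, and a flux $m\in\Lambda_{\max}$ has fractional charge $\bar m$ modulo $\bar\Lambda$. The anomaly theory is thus
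\begin{equation}
\exp\Big(2\pi i\int_{M_4}\bar B\cup c_1\Big)~,\qquad B\in H^2(M_4,\Lambda_{\max}/\Lambda)~,\quad c_1\in H^2(M_4,\bar\Lambda^*)~.
\end{equation}
It vanishes precisely on the subgroup $(\Lambda_{\max}\cap\ft_{ss})/(\Lambda\cap\ft_{ss})$.

\subsection{Examples}

We begin with cases in which the Coulomb branch is known. In each of them, Theorem 2 reproduces the fundamental group of the open leaf.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Quiver & Coulomb branch & Result\\
\hline
$T[\mathrm{SU}(N)]$ & nilpotent cone of $\mathfrak{sl}(N)$ & $\Z_N$\\
affine $C_n$ & $\C^{2n}/\Z_2$ & $\Z_2$\\
affine $B_n$ ($n\geq3$), $F_4$, $G_2$ & minimal orbit closure & trivial\\
$\U(k)$, one loop, $N$ flavours & $\mathrm{Sym}^k(\C^2/\Z_N)$ & extension of $S_k$ by $\Z_N^k$\\
$1-2-3$, one loop on $\U(3)$ & closure of $G_2(a_1)$ & $S_3$\\
\hline
\end{tabular}
\end{center}

\paragraph{A quiver with a $(3,1)$-edge.} Section 2.2 of \cite{GHM} considers the unframed chain with ranks $(3,2,1)$, a $(3,1)$-edge and a $(1,1)$-edge. The relations $3\epsilon_1-\epsilon_2$ and $\epsilon_2-\epsilon_3$ generate $L$, so the standard form is maximal. Its topological charges lie in $\Z^3/\Z(3,6,3)\cong\Z^2\oplus\Z_3$. The global forms are therefore labelled by the finite subgroups of $\U(1)^2\times\Z_3$.

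There are thirteen forms of index three. Nine of them omit the torsion charge $(1,2,1)$, and their one-form symmetry has no anomaly with the continuous topological symmetry. The $\Z_3$ quotients found in \cite{GHM} are among these nine.

\paragraph{A quiver with a $(2,2)$-edge.} Section 3.2 of \cite{GHM} considers an $\mathrm{SU}(2)$ node joined to three $\U(1)$ nodes, with one edge of type $(2,2)$. Here
\begin{equation}
\Pi=\langle\epsilon_1,\dots,\epsilon_4\mid 2\epsilon_1,\ 2\epsilon_1-2\epsilon_2,\ \epsilon_1-\epsilon_3,\ \epsilon_1-\epsilon_4\rangle\cong\Z_2\times\Z_2~.
\end{equation}
The Coulomb branch has exactly five covers, counting itself. They are the four spaces in the gauging web of \cite{GHM} and the one given by the diagonal $\Z_2$.

\paragraph{Several loops.} For the unframed node $\U(k)$ with $g\geq2$ adjoint loops, $\pi_1(\cM^\reg)$ is an extension of $S_k$ by $\Z_{2g-2}^{k-1}$. After rescaling the fluxes by $2g-2$, the universal cover is the Coulomb branch of the complete graph on $k$ nodes $\U(1)$ with single edges. For $k=2$ the group has order $4(g-1)$, as required for the $D_{g+1}$ singularity.

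\section{Moduli Space of $B_n$ Instantons and Lagrangian Theories}\label{sec:Bn}

Let $\mathcal I_{k,n}$ be the moduli space of $k\geq1$ $\mathfrak{so}(2n+1)$ instantons on $\C^2$, including point-like ones. It makes no difference below whether the centre of mass is removed. We say that a quaternionic representation of a compact group is \emph{free of the parity anomaly} if all its associated bundles on $S^4$ have even $c_2$. For $\mathrm{SU}(2)$ doublets, this means an even number of half-hypermultiplets.

\paragraph{Theorem 3.} \emph{For $n\geq4$, the variety $\mathcal I_{k,n}$ is not isomorphic to either of the following:}
\begin{enumerate}
\item \emph{the Coulomb branch of a gauge theory with full hypermultiplets;}
\item \emph{the Higgs branch of a gauge theory free of the parity anomaly.}
\end{enumerate}
\emph{The gauge group may be any compact Lie group, connected or not.}

\subsection{An Invariant Modulo Two}\label{sec:odd}

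Call a variety \emph{even} if $c_2$ of its tangent bundle is even on every map from $S^4$ to its smooth locus. We first show that $\mathcal I_{k,n}$ is not even.

The minimal orbit of $\mathfrak{so}(2n+1)$ is the open stratum in the hyperk\"ahler quotient of $2n+1$ half-doublets by $\mathrm{SU}(2)$. It is a cone over $V/\mathrm{SU}(2)$, where $V$ is the manifold of orthonormal four-frames in $\R^{2n+1}$. For $n\geq4$ we have $\pi_3(V)=0$, so $\pi_4(V/\mathrm{SU}(2))\to\pi_3(\mathrm{SU}(2))$ is onto. Hence there is a four-sphere on which the doublet bundle $P$ has $c_2(P)=1$. The tangent bundle $T$ satisfies $T\oplus(\mathrm{Sym}^2P)^{\oplus2}=P^{\oplus(2n+1)}$, and on this sphere
\begin{equation}\label{odd}
c_2(T)=2n+1-8~.
\end{equation}

For general $k$, consider $k$ point-like instantons at distinct positions. The ADHM theory is Higgsed there to $k$ copies of the one-instanton theory, so the moduli space is locally $(\C^2\times\overline{\min B_n})^k$. A small copy of the above sphere in one factor again gives \eqref{odd}.

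We also note that the singular locus of $\mathcal I_{k,n}$ consists of configurations with a point-like instanton. Its codimension is $2h^\vee-2=4n-4>4$.

\subsection{Coulomb Branches}

Let $\cM$ be the Coulomb branch of a connected group with hypermultiplets in $N$. Call $N$ \emph{minuscule} if $|\chi(\alpha^\vee)|\leq1$ for all its weights and all roots.

\paragraph{Proposition 3.} \emph{If the singular locus of $\cM$ has codimension greater than four, then $N$ is minuscule.}

\paragraph{Proposition 4.} \emph{If $N$ is minuscule, then $\cM$ is even.}

\medskip
Together with Section \ref{sec:odd}, these prove the first part of Theorem 3 for connected groups. For a disconnected group, the Coulomb branch of the identity component is a cover of $\cM$. It is unramified over $\cM^\reg$, so it inherits both the odd sphere and the bound on the singular locus. The same contradiction results.

We shall use two known facts. A \emph{flat} is an intersection of root and weight hyperplanes.
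\begin{itemize}
\item Over a generic point of a flat of codimension $d$, the map $\varpi$ is \'etale locally the product of $T^*(\C^*)^{r-d}\to\C^{r-d}$ with the Casimir map of a \emph{local model}. This is the rank $d$ theory formed by the roots and weights that vanish on the flat; see \cite[Lemma 2.1 and Section 2.3]{Web2}. Masses are included by viewing them as scalars of extra $\U(1)$ factors with zero flux.
\item The Poisson bracket has degree $-2$ and is non-degenerate on the smooth locus \cite[Proposition 6.15]{BFN}. Thus a \emph{good} theory, with $2\Delta(m)\geq2$ for all $m\neq0$, is singular at the tip of its cone.
\end{itemize}

\subsubsection*{Proof of Proposition 3}

By assumption, every local model of rank at most two is smooth. In rank one, \eqref{weightmodel} is singular for $a+b\geq2$, and a root with $n_\alpha\geq2$ gives a singular surface of type $D$ \cite[Lemma 6.9]{BFN}. Hence, apart from single doublets $\pm\alpha/2$, no non-zero weight is proportional to a root or to another non-zero weight, multiplicities included.

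Suppose that $\chi(\alpha^\vee)\geq2$. Then $\chi$ is not half of a root, so it is not proportional to any root. Consider the local model at $\alpha=\chi=0$. It cannot have type $A_1\times A_1$, $B_2$ or $G_2$, since $-\chi$ would also be a weight. In type $A_2$, a non-minuscule representation contains the weights of $\mathbf 8$, $\mathbf 6$ or $\bar{\mathbf 6}$. These include a root or two proportional weights, so this type is excluded as well.

The only roots are therefore $\pm\alpha$, and $\chi$ belongs to a multiplet with weights
\begin{equation}
w+(\ell/2-j)\alpha~,\qquad j=0,\dots,\ell~,
\end{equation}
where $\ell\geq2$ and $w\neq0$ is Weyl invariant. We show that each remaining case is singular.

\paragraph{The case $\ell\geq3$.} The four outermost weights give $2\Delta(m)\geq(2\ell-4)|\alpha(m)|$. If $\alpha(m)=0$ and $m\neq0$, then $2\Delta(m)\geq\ell+1$. The model is good, and hence singular.

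\paragraph{The case $\ell=2$ with further matter.} The triplet and the roots together contribute at least $|w(m)|$ to $2\Delta(m)$, and they contribute $3|w(m)|$ if $\alpha(m)=0$. A further weight $\psi$ is not proportional to $w$, so $s_\alpha\psi\neq\psi$ is a weight too. This pair contributes at least $|\alpha(m)|$. It contributes at least $2$ if $w(m)=0$ and $m\neq0$, since neither weight then vanishes. The model is again good.

\paragraph{The triplet alone.} The lattice has finite index in $\{(\alpha(m),w(m))\in\Z^2\}$, the lattice of $\mathrm{SO}(3)\times\U(1)$. A cover of a smooth variety is smooth, so it suffices to treat this larger lattice. Let $u$ and $v$ be the characters of the fluxes $(1,0)$ and $(0,1)$. The chiral ring contains
\begin{gather}
Y=\frac{(w-\alpha)u-(w+\alpha)u^{-1}}{\alpha}~,\qquad x=v\,\frac{u-u^{-1}}{\alpha}~,\nonumber\\
y=\frac wv\,\frac{(w-\alpha)^2u-(w+\alpha)^2u^{-1}}{\alpha}~,
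\end{gather}
of degrees $0$, $1$ and $1$. Multiplying out gives $xy=w(Y^2-4)$.

A dominant flux $(j,l)$ has $2\Delta=|l|$ for $|l|\leq j$, and $2\Delta=3|l|-2j$ otherwise. By the basis \eqref{gr}, the degree zero part of the ring is $\C[Y]$, and the degree one part is free over $\C[Y]$ on $x$ and $y$. The part of degree two with $l=0$ is free of rank two, on $w$ and the dressed monopole of flux $(1,0)$.

Let $\mathfrak m$ be the maximal ideal generated by $Y-2$ and all elements of positive degree. Since $xy$ is a multiple of $Y-2$, these three parts contribute $1+2+2$ to $\dim\mathfrak m/\mathfrak m^2$. This exceeds the dimension four, so the point is singular. \hfill$\square$

\subsubsection*{Proof of Proposition 4}

We express $c_2$ as a count of critical points of $\varpi$, and then as a sum of self-intersection numbers on spin four-manifolds.

\paragraph{Mass deformation.} Discard the trivial summands of $N$. The weights of each irreducible summand form one orbit $W\chi_e$, without multiplicity. Give this summand a mass $\mu_e$, so that its hyperplanes become $\chi+\mu_e=0$. The Coulomb branches $\cM_\mu$ form a flat family \cite[Section 3(viii)]{BFN}, whose projection to the masses is a submersion along $\cM^\reg$. A given sphere in $\cM^\reg$ therefore moves to $\cM_\mu^\reg$ for small $\mu$, with the same $c_2$. We take the $\mu_e$ linearly independent over $\mathbb Q$.

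\paragraph{Critical points.} All root and weight hyperplanes are now distinct. For a pure gauge theory $\varpi$ is a submersion, because the Coulomb branch is a smooth group scheme over $\ft/W$, the universal centraliser \cite[Section 3(x)(a)]{BFN}. Over a generic point of a weight hyperplane, the local model is $xy=z^c$ with $z=\chi+\mu_e$. Its smooth locus has a critical point only if $c=1$, at $x=y=0$. Let $Z=\bigsqcup_eZ_e$ be the locus of these nodes.

Next consider a flat of codimension two. Weights in one orbit have equal length, so at most two of them lie on an affine line. Combined with the independence of the masses and $|\chi(\alpha^\vee)|\leq1$, this leaves four local models, up to passing to a finite-index sublattice:
\begin{enumerate}
\item a pure gauge theory;
\item the product of two copies of $\U(1)$ with one flavour;
\item the product of pure $\mathrm{SO}(3)$ and $\U(1)$ with one flavour;
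\item $\U(2)$ with one flavour.
\end{enumerate}
In each model, $\varpi$ is a submersion at the generic points of the central fibre. This is immediate for the first three. The fourth consists of a monic quadratic $P(z)$ and $x,y\in\C[z]/P$ with $xy=z$ \cite{BDG}. At $P=z^2$, one of $x$ and $y$ is invertible, and it forms a coordinate system together with $P$. Passing to a sublattice is a finite quotient that commutes with $\varpi$, so by the chain rule the property persists at smooth points.

By flatness, the critical points over flats of codimension at least two thus have codimension at least three. Let $U$ be their complement in $\cM_\mu^\reg$. We may take the sphere to lie in $U$ and to be transverse to $Z$, which is the whole critical locus in $U$.

\paragraph{Counting nodes.} The symplectic form makes $TU$ a quaternionic bundle of rank $r$. The Hamiltonian vector fields of the $r$ Casimirs span an isotropic subspace. Away from $Z$ they are independent over $\C$, and so they form a quaternionic frame. Near $Z$, we can choose $r-1$ of them that remain independent. The last one reduces to $x\partial_x-y\partial_y$, which has a simple zero on $\C^2$. Each intersection with $Z$ therefore contributes $\pm1$ to $c_2$, and
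\begin{equation}\label{count}
\int_{S^4}c_2(TU)\equiv\sum_e\#(S^4\cap Z_e)\pmod 2~.
\end{equation}

\paragraph{The spectral cover.} Let $W_e$ be the stabiliser of $\chi_e$. It is a reflection group, so $Y_e=\ft/W_e$ is an affine space, on which $z_e=\chi_e+\mu_e$ is a coordinate. Define
\begin{equation}
U_e=U\times_{\ft/W}Y_e~,\qquad\Sigma_e=S^4\times_{\ft/W}Y_e~.
\end{equation}
The space $U_e$ is smooth. Indeed, $\varpi$ is a submersion away from $Z$, while $Y_e\to\ft/W$ is unramified over $\varpi(Z)$.

After a small perturbation, the sphere is transverse to the finite map $U_e\to U$. Then $\Sigma_e$ is a closed four-manifold, cut out transversally in $S^4\times Y_e$ by a map to $\C^r$. Its tangent bundle is stably trivial. It is therefore spin, and its intersection form is even.

The divisor $z_e=0$ in $U_e$ splits as $D^++D^-$, the closures of the branches $x=0$ and $y=0$ of the local model. The splitting is global, because the branches are distinguished by the sign of $\chi_e(m)$, which $W_e$ preserves. Away from $Z$ the divisor is smooth, as $U_e\to Y_e$ is a submersion there. It has no points over $Z_{e'}$ for $e'\neq e$. Over each point of $Z_e$ it has exactly one point, where it reads $xy=0$. So $D^+$ and $D^-$ meet transversally along a copy of $Z_e$.

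Since $D^++D^-$ is principal, on $\Sigma_e$ we obtain
\begin{equation}
\#(S^4\cap Z_e)\equiv D^+\cdot D^-=-D^+\cdot D^+\equiv0\pmod2~.
\end{equation}
Together with \eqref{count}, this proves the proposition. \hfill$\square$

\subsection{Higgs Branches}

Let $E$ be a quaternionic representation of a compact group $K$, free of the parity anomaly. We show that the reduced variety $E/\!/\!/K$ is even, which completes the proof of Theorem 3. Complete Higgsing is not assumed.

At a vacuum with stabiliser $H$, decompose
\begin{equation}\label{slice}
E=T\oplus(\mathfrak k/\mathfrak h)_\C^{\oplus2}\oplus S~,
\end{equation}
where $T$ is tangent to the stratum and $S$ has no $H$-invariants. By the slice theorem \cite{May}, the Higgs branch is locally $T\times(S/\!/\!/H)$, and its strata are symplectic.

At a smooth point, $S/\!/\!/H$ must be a point. Otherwise its Poisson tensor would degenerate at the origin, and hence along a divisor, whereas all strata have even dimension. It follows that $S$ contains no irreducible representation of real type. Such a representation $R$ would give a summand $R\otimes_\R\mathbb H$, and all three moment maps vanish on $R\otimes1$.

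A sphere in the smooth locus thus lies in a single stratum. The vacua with stabiliser exactly $H$ form a principal $N_K(H)/H$-bundle over it. The identity component $C$ of the centraliser of $H$ surjects onto that of $N_K(H)/H$ with Abelian kernel. This map is an isomorphism on $\pi_3$, so the bundle lifts to $C$. Then \eqref{slice} becomes an identity of vector bundles on $S^4$, with $H$ acting on the fibres.

Now $c_2(E)$ is even by assumption, and the second summand of \eqref{slice} is doubled. In $S$, each isotypic component of complex type is paired with its dual, which has the same $c_2$. A component of quaternionic type has the form $R\otimes F$ with $\dim_\C R$ even, and contributes $\dim_\C R\cdot c_2(F)$. Hence $c_2(S)$ is even, and so is $c_2(T)$. \hfill$\square$

\appendix
\section{Properties of the Chiral Ring}\label{app}

\subsection{A Basis of Dressed Monopoles}\label{app:basis}

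We prove Proposition 1, using the filtration of \cite[Section 6]{BFN} and wall-crossing operators of the kind introduced in \cite{Web0}. Let $W_m$ be the stabiliser of $m$, and put
\begin{equation}
r_m=E_m\,e^m\prod_{\alpha:\,\alpha(m)>0}\alpha^{-\alpha(m)}~,\qquad\deg r_m=2\Delta(m)~.
\end{equation}

\paragraph{Leading terms.} Let $f\in\cA(\cD)$, and let $m$ be a vertex of the convex hull of its exponents. Take a root with $\alpha(m)\geq0$. By Weyl invariance, the exponents on the line $m+\Z\alpha^\vee$ lie between $s_\alpha m$ and $m$. The corresponding terms add up to $e^{s_\alpha m}P(\xi)$, where $P$ is a polynomial of degree at most $\alpha(m)$.

Since $B_\alpha$ is graded by $\Lambda/\Z\alpha^\vee$, we have $P\in\cO_\alpha[\xi,(1+\alpha\xi)^{-1}]$. Gauss's lemma gives $P\in\cO_\alpha[\xi]$. The coefficient of $\xi^{\alpha(m)}$ is $\alpha^{\alpha(m)}f_m$, which thus has no pole along $\alpha=0$. With \eqref{cond}, we conclude that $f_me^m\in\C[\ft]^{W_m}r_m$.

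\paragraph{Existence.} For $x\in\Lambda\otimes\R$, let $\mathcal L(x)$ be the set of sums $\sum f_\nu e^\nu$, not necessarily invariant, that obey \eqref{cond} with $E_\nu$ replaced by
\begin{equation}
\prod_{\chi\in\cH}\chi^{\max(0,[\chi(x-\nu)])}~,\qquad[c]=\lfloor c+\tfrac12\rfloor~.
\end{equation}
Then $\cA(\cD)=\mathcal L(0)^W$, and $\mathcal L(x)=\mathcal L(0)$ for small $x$. We use three properties.
\begin{enumerate}
\item We have $e^m\in\mathcal L(m)$.
\item Multiplication by $\prod_\chi\chi^{\max(0,[\chi(x')]-[\chi(x)])}$ maps $\mathcal L(x)$ to $\mathcal L(x')$.
\item If $\alpha(x)=j\in\Z$, then $\partial_{\alpha,j}=\alpha^{-1}(1-e^{j\alpha^\vee}s_\alpha)$ preserves $\mathcal L(x)$.
\end{enumerate}
The first two are immediate. For the third, $e^{j\alpha^\vee}s_\alpha$ acts on exponents by an affine reflection fixing $x$, so it preserves $\mathcal L(x)$. It is the identity on $B_\alpha/\alpha B_\alpha$, and $\alpha$ is invertible in $B_\beta$ for $\beta\neq\pm\alpha$.

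Let $m$ be dominant. Start from $e^m$, and move $x$ in a straight line from $m$ to a generic point near $0$, applying property 2 along the way. Apply $\partial_{\alpha,j}$ whenever $x$ crosses $\alpha(x)=j$, with $\alpha>0$ and $1\leq j<\alpha(m)$. These crossings happen one at a time.

The exponents stay in the growing polytope $x+\operatorname{conv}W(m-x)$. In a Weyl-invariant metric, the balls of radius $|m-x|$ about successive points $x$ are nested and touch only at $m$. So, just before a crossing, $m$ is the only exponent on the boundary sphere. Its mirror image is absent, and $\partial_{\alpha,j}$ simply divides the coefficient of $e^m$ by $\alpha$. The factors from property 2 multiply to $E_m$.

We arrive at $h\in\mathcal L(0)$ with $h_me^m=r_m\prod_{\alpha(m)>0}\alpha$. If the end point is close enough to $0$, all other exponents lie in $\operatorname{conv}Wm$ and have norm less than $|m|$. For $g\in\C[\ft]^{W_m}$, set
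\begin{equation}
f=\frac1{|W_m|}\sum_{w\in W}w\Bigg(\frac{g\,h\prod_{\alpha>0,\,\alpha(m)=0}\alpha}{\prod_{\alpha>0}\alpha}\Bigg)~.
\end{equation}
The operator $\sum_w w\circ(\prod_{\alpha>0}\alpha)^{-1}$ is the longest Demazure operator, a product of the $\partial_{\alpha,0}$. Thus $f\in\cA(\cD)$, and its leading term is $g\,r_m$.

\paragraph{Conclusion.} Order $\Lambda$ by an injective linear function that is positive on the positive coroots. Each coset of $\Z\Phi^\vee$ has finitely many dominant elements below any given one. By induction on leading terms,
\begin{equation}\label{gr}
\operatorname{gr}\cA(\cD)=\bigoplus_{m\ \text{dominant}}\C[\ft]^{W_m}r_m~.
\end{equation}
This gives the monopole formula, and freeness over $\C[\ft]^W$.

The dominant chamber is a finite union of rational cones on which $r_mr_{m'}=r_{m+m'}$. Hence $\bigoplus_m\C[\ft]r_m$, summed over dominant $m$, is a finite module over the ring generated by $\C[\ft]^W$ and finitely many $r_m$. So is its submodule \eqref{gr}, and $\cA(\cD)$ is finitely generated. Finally, $\mathcal L(0)$ is the intersection of its localisations along the hypersurfaces of $\ft$. These are the normal rings described in Section \ref{sec:ring}, so $\mathcal L(0)^W$ is normal. \hfill$\square$

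\subsection{Comparison with the BFN Construction}\label{app:BFN}

We prove Proposition 2. The filtration of $\cA(\cD^\flat)$ by $|m|$ is $W$-invariant. By the above, its associated graded space is $(\bigoplus_{m\in\Lambda}\C[\ft]r_m)^{W^\flat}$. Taking $W$-invariants gives the monopole formula of $\cD$.

The BFN ring embeds in $\C(\ft)[\Lambda]^W$. It is free over $\C[\ft]^W$, so it is determined by its localisations along hyperplanes, which are those of the theories of semisimple rank at most one \cite[Section 5]{BFN}, \cite[Lemma 2.1]{Web2}. Away from roots these are the rings \eqref{weightmodel}. Along a root, the group is $\U(2)$, $\mathrm{SO}(3)$ or $\mathrm{SU}(2)$ times a torus. The ring is then generated by the Casimirs, the central fluxes and the dressed monopoles of lowest flux.

In the first two cases the lowest flux has $\alpha(m)=1$. The generators are $g\,\alpha^{n_\alpha/2-1}e^m$ plus its Weyl image, with $g\in\C[\ft]$, and they satisfy \eqref{cond} for $\cD^\flat$.

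For $\mathrm{SU}(2)$, put $u=e^{\alpha^\vee}$. The generators are $g\,\alpha^{n_\alpha-2}u$ plus its Weyl image, with $g=1$ or $g=\alpha$, plus an even homogeneous function of $\alpha$ of the same degree. This last term is a polynomial unless $n_\alpha=0$ and $g=1$, where the generator is $(u-2+u^{-1})/\alpha^2=u^{-1}\xi^2$. Again \eqref{cond} holds for $\cD^\flat$.

Each local BFN ring is therefore contained in ours. The two have the same leading terms \cite[Section 6]{BFN}, so they are equal. \hfill$\square$

\end{document}
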